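\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\G{\Gamma}
\begin{document}

\begin{center}
{\Large\bf Sharpness at Every Loop Order of the Weak\\[2pt]
Power-Counting Theorem for the Nonlinear\\[2pt]
Sigma Model in Four Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In the $SU(2)$ nonlinear $\sigma$-model in $D=4$, an $n$-loop amplitude
with $N_J$ currents and $N_K$ insertions of the constraint $\phi_0$
needs an overall subtraction only if $N_J+2N_K\le 2n+2$. This weak
power-counting theorem does not say whether the divergences it allows
are present. We prove that the bound is attained at every loop order.
With sources for both chiral currents, the amplitudes with $N_K=1$ have
a pole of order $n$ in $D-4$ for every $2\le N_J\le 2n$. For infinitely
many $n$ the same holds for $N_K=0$ and every $2\le N_J\le 2n+2$. If
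only the left flat connection has a source, at least $n-1$ of the
amplitudes with $N_K=1$ still have such a pole, one of them with
$N_J\ge n$. These statements do not depend on the finite subtractions.
The main step is a proof that the leading poles of the isoscalar
$S$-wave of pion scattering have positive coefficients to all orders,
with geometric upper and lower bounds.
\end{abstract}

\section{Introduction}

It has long been known that the divergences of the nonlinear
$\sigma$-model in four dimensions cannot be removed by chiral-invariant
counterterms alone \cite{old}. The difficulty is overcome by a local
functional equation for the 1-PI vertex functional \cite{F}. The equation
expresses every amplitude with pion legs through the ancestor amplitudes,
which contain only insertions of the flat connection and of the
constraint $\phi_0$.

Ferrari and Quadri \cite{FQ} showed that at a given loop order only
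finitely many ancestors are superficially divergent (weak
power-counting), and obtained from them all the one-loop counterterms.
The symmetric subtraction was later extended to all orders and to the
massive model \cite{BFQ,Fmass}.

Beyond the first few orders these results are upper bounds. They would
remain true if cancellations made the model finite from some order on, or
if a fixed finite list of ancestors contained all the divergent ones.
Cancellations are frequent in this model: the isovector part of the
one-loop divergence of pion scattering, for instance, vanishes on shell.

Explicit calculations have reached two loops for the complete generating
functional \cite{GL,BCE} and three loops for two-point functions
\cite{three}. The leading poles obey a recursion which involves only
one-loop graphs \cite{RG,BC}. For pion scattering it closes \cite{KPV},
and it has been iterated numerically up to 137 loops \cite{KoPV}. Its
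terms have both signs, however, and we know of no proof that its solution
is nonzero at every order. Moreover it concerns a fixed number of legs,
while the weak power-counting is a statement about how the number of legs
grows with the loop order.

In this paper we prove lower bounds valid at every order. We first show
that the isoscalar $S$-wave dominates the recursion and stays positive.
We then find an ancestor with two axial currents and one $\phi_0$ whose
leading pole is given exactly by this wave. Local isospin invariance
carries the divergence to amplitudes with more currents, up to the last
one allowed by the weak power-counting. Exact saturation is obtained with
sources for both chiral currents, as in \cite{GL}. With the single source
of \cite{FQ} we determine the growth of the number of legs within a
factor of about two.

Sect.~\ref{s2} fixes the subtraction procedure and states the theorem.
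Sect.~\ref{s3} collects the rules for the leading poles. The positivity
of the $S$-wave is proved in Sect.~\ref{s4}, and the counterterms of the
ancestors are derived in Sect.~\ref{s5}. Examples are given in
Sect.~\ref{s6}. Sect.~\ref{s7} relates the results to those known in
chiral lagrangian theories, and Sect.~\ref{s8} contains the conclusions.
The arithmetic needed in Sect.~\ref{s4} is in Appendix~\ref{appA}.

\section{Subtraction procedure and weak power-counting}\label{s2}

We use a dimensionless isovector field $\phi$, with
$\phi_0=\sqrt{1-\phi^2}$. The sources of the left and right currents are
$L_\mu=V_\mu+A_\mu$ and $R_\mu=V_\mu-A_\mu$. The classical action is
$\G^{(0)}=f^2m^{D-4}S_0$, where
\begin{gather}
S_0=\int d^Dx\,\Big[\tfrac12(\nabla_\mu\phi_0)^2
+\tfrac12(\nabla_\mu\phi)^2+K\phi_0\Big],\label{S0}\\
\nabla_\mu\phi=\partial_\mu\phi+V_\mu\times\phi-A_\mu\phi_0,\qquad
\nabla_\mu\phi_0=\partial_\mu\phi_0+A_\mu\cdot\phi .\nonumber
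\end{gather}
The action of \cite{FQ}, whose pion field is $m_D\phi/g$ with
$m_D=m^{D/2-1}$, is recovered up to a field-independent term by setting
\begin{equation}
R_\mu=0,\qquad L_\mu=-\frac{4g}{m_D^2}J_\mu,\qquad
K=\frac{g^2}{m_D}K_0,\qquad f=\frac mg .\label{dict}
\end{equation}

The poles are removed recursively in dimensional regularization
\cite{BFQ}. The counterterm of order $n$ is $f^2m^{D-4}{\cal M}_n$, where
${\cal M}_n$ is a local functional and a polynomial in $1/(D-4)$. A
monomial of ${\cal M}_n$ with $N_J$ current sources and $N_K$ sources $K$
carries $2n+2-N_J-2N_K$ derivatives. Hence the weak power-counting
condition \cite{FQ,BFQ}
\begin{equation}
N_J+2N_K\le 2n+2 .\label{wpc}
\end{equation}
The counting is the same for $L_\mu$ and $R_\mu$. We allow ${\cal M}_n$
to contain arbitrary finite subtractions of the same dimension.

As recalled in Sect.~\ref{s3}, the pole of ${\cal M}_n$ has order at most
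$n$. We define the leading coefficient $S_n$ by
\begin{equation}
{\cal M}_n=\tau^nS_n+O(\tau^{n-1}),\qquad
\tau=\frac{2}{(4\pi f)^2(D-4)} .
\end{equation}
We call the type $(N_J,N_K)$ \emph{maximally divergent} at order $n$ if
$S_n$ has a nonzero vertex with $N_J$ current sources, $N_K$ sources $K$
and no pion leg. An $n$-loop ancestor amplitude of that type then has a
pole of order exactly $n$ after its subdivergences have been subtracted.

\medskip\noindent
{\bf Theorem.} {\it For every choice of the finite subtractions the
following statements hold.
\begin{itemize}
\item[(a)] At every order $n\ge1$ the type $(0,2)$ is maximally
divergent, and the four-pion vertex of $S_n$ is nonzero on shell.
\item[(b)] At every order $n\ge2$ all the types $(N,1)$ with
$2\le N\le2n$ are maximally divergent. In particular equality is attained
in eq.~(\ref{wpc}).
\item[(c)] If $R_\mu=0$, at every order $n\ge2$ at least $n-1$ of these
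$2n-1$ types are still maximally divergent. One of them has $N\ge n$.
\item[(d)] With both current sources, at infinitely many orders $n$ all
the types $(N,0)$ with $2\le N\le2n+2$ are maximally divergent.
\end{itemize}}

The loop corrections of types $(0,1)$ and $(1,1)$ vanish, the former
because they are scaleless and the latter by isospin. Thus (b) covers
every possible type with one $\phi_0$.

\section{Leading-pole formalism}\label{s3}

Put $\epsilon=(4-D)/2$ and $S(\tau)=\sum_{n\ge0}\tau^nS_n$. Let
${\cal B}[S]/(16\pi^2\epsilon)$ be the pole part of the one-loop 1-PI
graphs built with the vertices of $S$. The leading poles satisfy
\cite{RG}
\begin{equation}
\partial_\tau S={\cal B}[S] .\label{flow}
\end{equation}

We recall the argument of \cite{BC}, which fixes the normalization. In an
amplitude of order $n$, at non-exceptional Euclidean momenta, let $G_l$
be the sum of the graphs with $l$ loops. For $l\ge1$ these contain
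counterterms of total order $n-l$, so by induction
$G_l=x_l\epsilon^{-n}+O(\epsilon^{1-n})$. The same then holds for the
overall counterterm $G_0$. Rescaling the momenta by $e^y$ shows that
$\sum_lG_le^{-2l\epsilon y}$ is finite for all $y$. Therefore
$\sum_{l=0}^nl^jx_l=0$ for $0\le j<n$, which gives
$x_l=(-1)^l\binom nlx_0$. Now $x_0\epsilon^{-n}$ is the vertex of
$f^2\tau^nS_n$, and $x_1\epsilon^{-n}$ is that of
$-f^2\tau^n{\cal B}_{n-1}$, where ${\cal B}_{n-1}$ is the coefficient of
$\tau^{n-1}$ in ${\cal B}[S]$. Thus $x_1=-nx_0$ is eq.~(\ref{flow}).

Eq.~(\ref{flow}) determines all the $S_n$ from $S_0$, so they do not
depend on the finite subtractions. We use it through three rules.

\medskip\noindent
{\it Symmetries.} The $S_n$ inherit the symmetries of $S_0$ which act
linearly on $\phi$, since dimensional regularization preserves them.
These include the Lorentz group with reflections, the local isospin
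rotations
\begin{equation}
\delta\phi=\theta\times\phi,\qquad \delta A_\mu=\theta\times A_\mu,\qquad
\delta V_\mu=-\partial_\mu\theta-V_\mu\times\theta ,\label{iso}
\end{equation}
and $G$-parity, $(\phi,A_\mu)\to(-\phi,-A_\mu)$. We call $\phi$ and
$A_\mu$ odd legs.

\medskip\noindent
{\it Graphs.} Each vertex of a one-loop 1-PI graph has two internal pion
lines, hence an even number of odd external legs. Graphs with one vertex
are massless tadpoles and vanish. By induction $S_n$ has no $\phi\phi$
vertex for $n\ge1$. It follows that only bubbles (graphs with two
vertices) contribute in the following cases: four odd legs; two odd legs
and one $K$ or $V$; two $K$'s; two $V$'s.

\medskip\noindent
{\it Bubbles.} A bubble with vertices $W_1,W_2$ and total momentum $P$
contributes
\begin{equation}
\tfrac12\langle W_1W_2\rangle\label{bub}
\end{equation}
to ${\cal B}$, with a sum over the internal isospin indices. For timelike
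$P$ the bracket is the average over the directions of two lightlike
momenta $k_1+k_2=P$, in the rest frame of $P$. Indeed the terms of the
numerator proportional to $k_1^2$ or $k_2^2$ give tadpoles, and the rest
reduces to the scalar bubble, whose pole is $i/(16\pi^2\epsilon)$. The
result is a polynomial in the external momenta, which defines it for all
$P$. With a Feynman parameter $x$, the terms containing the shifted loop
momentum give positive powers of $P^2$. Therefore
\begin{equation}
\langle W_1W_2\rangle=\int_0^1dx\,W_1W_2\Big|_{k_1=xP,\ k_2=(1-x)P}
\qquad\mbox{if }P^2=0 .\label{null}
\end{equation}

\section{Solution of the four-point recursion}\label{s4}

Let $T_n^I(s,t,u)$ be the on-shell four-pion vertex of $S_{n-1}$ in the
$s$-channel isospin $I$. It is a homogeneous polynomial of degree $n$.
When no arguments are shown we set $s=1$, $t=-(1-z)/2$, $u=-(1+z)/2$. For
polynomials in $z$ we write
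\[
X=\sum_l(2l+1)X_lP_l(z),\qquad X*Y=\sum_l(2l+1)X_lY_lP_l(z).
\]
For unit vectors $e,e'$ one has
\begin{equation}
(X*Y)(e\cdot e')=\int\frac{d\Omega_k}{4\pi}\,X(k\cdot e)\,Y(k\cdot e') .
\label{conv}
\end{equation}
Adding the bubbles in the three channels we obtain the recursion of
\cite{KPV,KoPV}:
\begin{gather}
T^I_n(s,t,u)=B^I_n(s,t,u)+\sum_JC^{IJ}
\big[B^J_n(t,s,u)+(-1)^IB^J_n(u,s,t)\big],\label{rec}\\
B^I_n=\frac1{2(n-1)}\sum_{k=1}^{n-1}T^I_k*T^I_{n-k},\qquad
C=\begin{pmatrix}1/3&1&5/3\\1/3&1/2&-5/6\\1/3&-1/2&1/6\end{pmatrix}.
\nonumber
\end{gather}
Here $B_n^I$ is extended homogeneously with degree $n$, and $C$ is the
isospin crossing matrix. Only waves with $l+I$ even occur. The tree
amplitude and the first two steps are, for $I=0,1,2$,
\begin{align}
T_1&=(2,\ z,\ -1),\nonumber\\
T_2&=\big(\tfrac{25}9+\tfrac59P_2,\ \ 0,\ \ \tfrac{10}9+\tfrac29P_2\big),
\label{low}\\
T_3&=\big(\tfrac{25}9,\ \ \tfrac54P_1+\tfrac5{36}P_3,\ \
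-\tfrac{35}{36}-\tfrac5{12}P_2\big).\nonumber
\end{align}
We denote the lowest partial waves by
\[
a_n=(T^0_n)_0,\qquad p_n=(T^1_n)_1,\qquad b_n=(-1)^n(T^2_n)_0,
\]
and we put
\begin{equation}
\alpha_n=(B_n^0)_0=\frac1{2(n-1)}\sum_{k=1}^{n-1}a_ka_{n-k}.
\label{alpha}
\end{equation}

\medskip\noindent
{\bf Proposition.} {\it For all $n\ge2$ one has
$\frac56\alpha_n\le a_n\le\frac{25}{18}\alpha_n$. For all $n\ge1$
\begin{equation}
2\Big(\frac56\Big)^{n-1}\le a_n\le2\Big(\frac{25}{18}\Big)^{n-1},
\qquad |p_n|\le\frac{a_n}5 .\label{prop1}
\end{equation}
For odd $n\ge9$}
\begin{equation}
p_n-\frac1{2(n-1)}\sum_{k=1}^{n-1}p_kp_{n-k}\ \ge\
\frac{\alpha_n}{25(n+2)} .\label{prop2}
\end{equation}

The crossed terms of eq.~(\ref{rec}) evaluate the bubbles at unphysical
angles, where high partial waves are exponentially enhanced. We therefore
need a norm which controls complex angles.

\subsection{A norm adapted to crossing}

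For a real polynomial $X$ of degree at most $n$ and for $c\ge1$ define
\[
N_c(X)^2=\sum_l(2l+1)X_l^2P_l(2c^2-1),\qquad
\|X\|_n=\sup_{c\ge1}c^{-n}N_c(X).
\]
Removing partial waves does not increase this norm. For complex $s,t,u$
with $s+t+u=0$ put $H=(|s|+|t|+|u|)/2$.

\medskip\noindent
{\it Direct channel.} If $X$ and $Y$ contain only waves $l\ge l_0$, then
\begin{align}
\|X*Y\|_n&\le(2l_0+1)^{-1/2}\,\|X\|_k\|Y\|_{n-k},\label{n1}\\
\Big|s^n(X*Y)\Big(\frac{t-u}s\Big)\Big|
&\le(|s|H)^{n/2}\,\|X\|_k\|Y\|_{n-k}.\label{n2}
\end{align}
The first bound follows from $P_l(2c^2-1)\ge1$. For the second take $s=1$
and $c^2=H$. If $z=\cos(\vartheta+i\xi)$, then
$\cosh\xi=|t|+|u|=2c^2-1$. Since $P_l(\cos\vartheta)$ is a cosine
polynomial with non-negative coefficients, $|P_l(z)|\le P_l(2c^2-1)$. The
Cauchy--Schwarz inequality then gives $|X*Y|\le N_c(X)N_c(Y)$.

For the tree term $X=z$, with $k=l_0=1$ and $n\ge4$, both bounds hold
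with $\|X\|_1$ replaced by $1/\sqrt3$. Indeed $z*Y=Y_1z$ with
$|Y_1|\le\|Y\|_{n-1}/\sqrt3$, while $\|z\|_n=1/\sqrt3$ and
$|z|\le2c^2-1\le c^n$.

\medskip\noindent
{\it Crossed channels.} Define $w_r>0$ by
\begin{equation}
w_r^2=\int_0^1d\zeta\,\big[\zeta^r+(1-\zeta)^r\big]^2
=\frac2{2r+1}+\frac{2\,\G(r+1)^2}{\G(2r+2)} .\label{w}
\end{equation}
For $n\ge2$ we claim that
\begin{equation}
\|t^n\pm u^n\|_n\le w_n ,\label{n3}
\end{equation}
and that a bound $|Y|\le(|t|H)^{n/2}+(|u|H)^{n/2}$ for all complex $z$
implies
\begin{equation}
\|Y\|_n\le w_{n/2},\qquad |Y_l|\le\frac4{n+2}.\label{n4}
\end{equation}

The bound on $Y_l$ follows by integration over $-1\le z\le1$, where
$H=1$. For the norms, continue eq.~(\ref{conv}) analytically to the
complex unit vector $e=(i\sqrt{c^2-1},0,c)$ and to $e'=\bar e$. Since
$e\cdot\bar e=2c^2-1$, this gives
\[
N_c(Y)^2=\int\frac{d\Omega_k}{4\pi}\,|Y(k\cdot e)|^2 .
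\]
At $z=k\cdot e$ we have
$|1\mp z|^2=(1\mp ck_3)^2+(c^2-1)k_1^2\le(c\mp k_3)^2$. With
$\zeta=(1-k_3/c)/2$ it follows that
\[
|t|\le c\,\zeta,\qquad |u|\le c\,(1-\zeta),\qquad H\le c .
\]
The variable $\zeta$ is uniformly distributed on a subinterval of $[0,1]$
centred at $1/2$. For $r\ge1$ the integrand of eq.~(\ref{w}) is
non-decreasing in $|\zeta-1/2|$, so its average on the subinterval is at
most $w_r^2$. Taking $r=n$ and $r=n/2$ proves the claim.

\subsection{Proof of the Proposition}

We measure the remaining waves by
\[
h^0_k=\|T^0_k-a_k\|_k,\qquad h^1_k=\|T^1_k\|_k,\qquad
h^2_k=\|T^2_k-(-1)^kb_k\|_k ,
\]
except that we set $h^1_1=1/\sqrt3$, as permitted above. Superscripts on
$h$ and on $\eta^I_k=h^I_k/a_k$ denote isospin. For $y=c^{-2}\in(0,1]$ and
$P_l=P_l(2/y-1)$ one has $y^2P_2\le6$, $y^3P_1\le1$, $y^3P_2\le5/3$ and
$y^3P_3\le20$. Eq.~(\ref{low}) then gives the first three rows of the
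following upper bounds:
\begin{equation}
\begin{array}{c|cccc}
k&b_k/a_k&\eta_k^0&\eta_k^1&\eta_k^2\\\hline
1&0.50&0&0.29&0\\
2&0.40&0.22&0&0.09\\
3&0.35&0&0.28&0.09\\
\ge4&0.32&0.40&0.30&0.22
\end{array}\label{hyp}
\end{equation}
We prove the last row by induction, together with $a_k>0$ and $b_k\ge0$.

Let $n\ge4$ and assume these statements for $k<n$. Then $\alpha_n>0$. Put
$\sigma=(-1)^n$ and write the $S$-wave of $B_n^2$ as
$\sigma\rho\,\alpha_n$. Since $\rho$ is a weighted average,
\begin{equation}
0\le\rho\le\max_k\frac{b_kb_{n-k}}{a_ka_{n-k}} .\label{rho}
\end{equation}
Choose numbers $\mu_I$ and define $\nu_I$ by
\begin{equation}
\mu_I\ge\max_k\eta^I_k\eta^I_{n-k},\qquad
\nu_I=\sum_J|C^{IJ}|\,\mu_J .\label{mu}
\end{equation}

Let $\tilde B^I_n$ be $B_n^I$ with its $S$-wave removed. By
eqs.~(\ref{n1}) and (\ref{n2}),
\[
\|\tilde B^I_n\|_n\le\frac{\mu_I\alpha_n}{\sqrt{d_I}},\qquad
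|\tilde B^I_n(s,t,u)|\le\mu_I\alpha_n(|s|H)^{n/2},
\]
with $d_0=d_2=5$ and $d_1=3$. Since $H$ is crossing symmetric,
eq.~(\ref{rec}) becomes
\begin{equation}
T^I_n=B^I_n+\alpha_n\gamma_I\big[t^n+(-1)^Iu^n\big]+\alpha_n\nu_IY^I,
\label{split}
\end{equation}
where each $Y^I$ satisfies eq.~(\ref{n4}) and
\[
\gamma_0=\frac{1+5\sigma\rho}3,\qquad
\gamma_1=\frac{2-5\sigma\rho}6,\qquad
\gamma_2=\frac{2+\sigma\rho}6 .
\]
The $S$-wave of $t^n+u^n$ is $2\sigma/(n+1)$. Hence
\begin{align}
\Big|\frac{a_n}{\alpha_n}-1-\frac{2\sigma\gamma_0}{n+1}\Big|
&\le\frac{4\nu_0}{n+2},\label{i1}\\
\Big|\frac{b_n}{\alpha_n}-\rho-\frac{2\gamma_2}{n+1}\Big|
&\le\frac{4\nu_2}{n+2},\label{i2}\\
\frac{h^I_n}{\alpha_n}
&\le\frac{\mu_I}{\sqrt{d_I}}+|\gamma_I|\,w_n+\nu_I\,w_{n/2}.\label{i3}
\end{align}

These inequalities reproduce the last row of (\ref{hyp}). They also give
$b_n\ge0$ and $5/6\le a_n/\alpha_n\le25/18$. By monotonicity in $n$ the
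verification reduces to six cases, which are listed in
Appendix~\ref{appA}. This closes the induction.

For $n=2,3$ the ratio $a_n/\alpha_n$ equals $25/18$ and $1$. Inserting
$a_k=2\lambda^{k-1}$ in eq.~(\ref{alpha}) gives
$\alpha_n=2\lambda^{n-2}$, so the bounds on $a_n$ in eq.~(\ref{prop1})
follow by induction. Moreover $\sqrt3\,|p_n|\le h^1_n\le0.3\,a_n$.

Finally let $n\ge9$ be odd. The $P$-wave of $t^n-u^n$ is
$2n/[(n+1)(n+2)]$, while $\gamma_1\ge1/3$ and $\nu_1=0.14$ (see
Appendix~\ref{appA}). By eq.~(\ref{split}) the left-hand side of
eq.~(\ref{prop2}) is at least $(0.6-0.56)\,\alpha_n/(n+2)$. This completes
the proof.

\section{$n$-loop counterterms}\label{s5}

\subsection{Two insertions of $\phi_0$}

For on-shell pions the $K\phi_a\phi_b$ vertex of $S(\tau)$ has the form
$-\delta_{ab}F(\tau s)$, with $F(0)=1$. Its bubble selects the isoscalar
$S$-wave, so that $\partial_\tau F=\frac12F\sum_na_n\tau^{n-1}s^n$. Thus
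\begin{equation}
F(x)^2=\exp\sum_{n\ge1}\frac{a_n}nx^n\equiv\sum_{j\ge0}E_jx^j .
\label{E}
\end{equation}
By the Proposition, $E_j$ lies between the coefficients of $x^j$ in
$(1-\frac56x)^{-12/5}$ and in $(1-\frac{25}{18}x)^{-36/25}$. In
particular $E_j>0$ for all $j$.

By eq.~(\ref{bub}) the $\tau$-derivative of the $KK$ vertex is
$\frac32F^2$. Therefore
\begin{equation}
S_n[KK]=\frac{3E_{n-1}}{4n}\int d^Dx\;K(-\Box)^{n-1}K .\label{KK}
\end{equation}
Together with $a_{n+1}>0$ this proves part (a) of the Theorem.

\subsection{One $\phi_0$ and two axial currents}

Write $\phi=\chi+\pi$ with $\chi$ constant. The part of $S_0$ which is
linear in $A_\mu$, linear in $\chi$ and quadratic in $\pi$, with no other
source, is
\[
\int d^Dx\;A^\mu\cdot\Big[(\chi\cdot\pi)\,\partial_\mu\pi
-(\chi\cdot\partial_\mu\pi)\,\pi-\tfrac12\chi\,\partial_\mu\pi^2\Big].
\]
Let $A_\mu$ be longitudinal, i.e.\ a gradient, and let $\Box\pi=0$. The
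first two terms form a conserved current and drop out. The third is the
vertex $-\frac12K\pi^2$ with the replacement
\begin{equation}
K\ \to\ -\chi\cdot\partial A,\qquad\partial A\equiv\partial_\mu A^\mu .
\label{repl}
\end{equation}

This relation between the $A\chi\pi\pi$ and $K\pi\pi$ vertices holds to
all orders in $\tau$. Three bubbles contribute to the former. In two of
them $\chi$ shares a four-pion vertex with an external pion of lightlike
momentum $k$. By eq.~(\ref{null}) all the momenta at that vertex are
multiples of $k$. The vertex is a polynomial in their scalar products
without constant term, so it vanishes. In the third bubble $A$ and $\chi$
share a vertex, and this gives the same linear equation that determines
$F$.

Consider next the vertex $AA\chi\chi$. The bubble in which the two
$\chi$'s share a vertex has $P=0$ and vanishes for the same reason. The
others are the $KK$ bubble with the replacement (\ref{repl}). Hence for
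$n\ge1$
\[
S_n[AA\chi\chi]=\frac{3E_{n-1}}{4n}\int d^Dx\;
(\chi\cdot\partial A)(-\Box)^{n-1}(\chi\cdot\partial A).
\]

Finally take the vertex $KAA$ with $K$ constant. Its only bubble has $K$
at one vertex and both $A$'s at the other. Here $P=0$, so by
eq.~(\ref{null}) both internal pions are evaluated at zero momentum,
where the $K$ vertex is $-\delta_{ab}$. Thus
\begin{equation}
\partial_\tau S[KAA]=-\frac K2\,
\frac{\partial^2}{\partial\chi_a\partial\chi_a}\,S[AA\chi\chi].
\label{soft}
\end{equation}
For constant $K$, longitudinal $A_\mu$ and $n\ge2$ we obtain
\begin{equation}
S_n[KAA]=-\frac{3E_{n-2}}{4n(n-1)}\,K\int d^Dx\;
\partial A\cdot(-\Box)^{n-2}\partial A .\label{KAA}
\end{equation}
The coefficient is nonzero at every order.

\subsection{Two vector currents}

The on-shell $V\phi\phi$ vertex is a pure isovector $P$-wave. It equals
its tree value times a function $F_V(\tau s)$. The steps leading to
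eqs.~(\ref{E}) and (\ref{KK}) now give
\begin{gather}
F_V(x)^2=\exp\sum_{n\ge1}\frac{p_n}nx^n\equiv\sum_{j\ge0}E^V_jx^j,
\nonumber\\
S_n[VV]=\frac{E^V_{n-1}}{6n}\int d^Dx\;V^\mu\cdot(-\Box)^{n-1}
(\Box g_{\mu\nu}-\partial_\mu\partial_\nu)V^\nu .\label{VV}
\end{gather}
We show that infinitely many $E^V_j$ are nonzero.

Let $a(x)=\sum a_nx^n$ and $p(x)=\sum p_nx^n$. By eq.~(\ref{prop1}) the
radius of convergence $x_0$ of $a$ is finite and positive, and that of
$p$ is at least $x_0$. If it were larger, eq.~(\ref{prop2}) would make
$\sum_{n\ \rm odd}\alpha_nx^n$ converge beyond $x_0$. The same would
follow for $a$, since $a_n\le\frac{25}{18}\alpha_n$ and
$a_n\le\frac n2\alpha_{n+1}$ for $n\ge2$. So $p$ has radius exactly
$x_0$.

From $a_n\ge\frac56\alpha_n$ we get $(a/x)'\ge\frac5{12}(a/x)^2$ on
$(0,x_0)$. Integration gives $x/a(x)\ge\frac5{12}(x_0-x)$, and hence
\begin{equation}
|p(x)|\le\frac{a(|x|)}5\le\frac{12}{25}\,\frac{|x|}{x_0-|x|}
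\qquad(|x|<x_0).\label{pb}
\end{equation}
Suppose that $F_V^2$ is a polynomial. Since $p=x(F_V^2)'/F_V^2$, it has a
zero $x_1$ with $|x_1|=x_0$. As $r\to1^-$, the quantity
$(1-r)|p(rx_1)|$ tends to the multiplicity of this zero, which is at
least one. This contradicts eq.~(\ref{pb}).

\subsection{Any number of currents}

To show that a vertex is nonzero it is enough to evaluate it on special
sources. We set $\phi=0$, let the sources depend only on $x^0$, put
$V_0=v$, and consider two cases:
\begin{itemize}
\item[(i)] $A_0=\psi$, and we keep the term of $S_n$ linear in a constant
$K$;
\item[(ii)] $V_1=\psi$ and $K=0$.
\end{itemize}
All the other Lorentz components vanish. The resulting local functional
of $v$ and $\psi$ is even in $\psi$, by $G$-parity in case (i) and by the
reflection of $x^1$ in case (ii). It is invariant under eq.~(\ref{iso})
with $\theta=\theta(x^0)$. Per unit spatial volume it therefore has the
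form
\begin{equation}
\int dx^0\;{\cal P}(\psi,{\cal D}\psi,{\cal D}^2\psi,\dots),\qquad
{\cal D}=\partial_0+v\times{},\label{P}
\end{equation}
where ${\cal P}$ is a polynomial in the scalar products of its arguments.

To see this, note that the functional derivatives are covariant, and that
$v$ and its derivatives can be transformed to zero at any given point.
The part independent of $\psi$ thus has vanishing functional derivative.
The derivative with respect to $\psi$ is a polynomial in the
${\cal D}^j\psi$, and it determines the other terms by Euler's formula
for homogeneous functionals.

Give weight one to $\psi$ and to ${\cal D}$. Then ${\cal P}$ has weight
$2r+2$, with $r=n-1$ in case (i) and $r=n$ in case (ii). Up to a total
derivative its quadratic part is $\kappa({\cal D}^r\psi)^2$. The constant
$\kappa$ is read off at $v=0$. By eq.~(\ref{KAA}) it is nonzero for all
$n\ge2$ in case (i). By eq.~(\ref{VV}) it is nonzero for infinitely many
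$n$ in case (ii).

Let $v$ be constant, of length $\bar v$, along the third isospin axis.
Identify the orthogonal plane with the complex numbers and take
$\psi\propto e^{ikx^0}$ in that plane. The quadratic part becomes
\[
\kappa\,(k+\bar v)^{2r}\,|\psi|^2 .
\]
The coefficient of $\bar v^j$ is a vertex with $j+2$ current sources, $j$
of them at zero momentum. It is nonzero for every $0\le j\le2r$. This
proves parts (b) and (d).

\subsection{The left connection alone}

In case (i) the condition $R_\mu=0$ reads $\psi=v$. The terms of higher
degree in $\psi$, which we do not know, now contribute to the same
vertices as the quadratic one. We show that they can cancel at most about
half of them.

A monomial of ${\cal P}$ with exactly one differentiated factor has the
form $(\psi^2)^j\,\psi\cdot{\cal D}^i\psi$ with $i\ge2$ even. After an
integration by parts we may thus write
${\cal P}=\kappa_0(\psi^2)^n+{\cal P}'$, where each monomial of
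${\cal P}'$ has at least two differentiated factors.

Expand around constants $\bar v$ and $\bar\psi$ along the third axis,
with orthogonal fluctuations $\delta v,\delta\psi\propto e^{ikx^0}$. The
background has ${\cal D}\psi=0$, and to first order
\[
{\cal D}^j\psi=i^j(k+\bar v)^{j-1}
\big[(k+\bar v)\,\delta\psi-\bar\psi\,\delta v\big],\qquad j\ge1 .
\]
The second-order part of ${\cal P}'$ is therefore
\[
Q(k+\bar v,\bar\psi)\,
\big|(k+\bar v)\,\delta\psi-\bar\psi\,\delta v\big|^2 .
\]
Here $Q$ is a real homogeneous polynomial of degree $d=2n-4$, with
$Q(k,0)=\kappa k^d$. It is even in its second argument because ${\cal P}$
is even, and so it is also even in the first. For $\psi=v$ the
second-order part of ${\cal P}$ is
\begin{equation}
\big[\,n\kappa_0\,\bar v^{2n-2}+k^2\,Q(k+\bar v,\bar v)\,\big]\,
|\delta v|^2 .\label{left}
\end{equation}

The polynomial $q(k)=Q(k+1,1)$ has degree exactly $d$ and satisfies
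$q(-2-k)=q(k)$. By eq.~(\ref{left}), a nonzero coefficient of $k^i$ in
$q$ gives a nonzero vertex of type $(2n-2-i,1)$.

We count these coefficients by a classical argument from two-point
interpolation \cite{Polya}. Let $Z$ be the set of $i\in\{0,\dots,d\}$
with $q^{(i)}(0)=0$. For such $i$ also $q^{(i)}(-2)=0$. Let $z_i$ be the
number of distinct zeros of $q^{(i)}$ in $[-2,0]$, and let ${\bf 1}_Z$ be
the indicator function of $Z$. Rolle's theorem gives
\[
z_0\ge2\cdot{\bf 1}_Z(0),\qquad z_i\ge z_{i-1}-1+2\cdot{\bf 1}_Z(i).
\]
Since $z_d=0$, the set $Z$ has at most $d/2$ elements. So $q$ has at
least $n-1$ nonzero coefficients. They give $n-1$ distinct values
$N\ge2$, the largest of which is at least $n$. This proves part (c) and
completes the proof of the Theorem.

\section{Examples}\label{s6}

At one loop eq.~(\ref{soft}) is applied to the tree vertex
$\frac12[(A\cdot\chi)^2-A^2\chi^2]$ and gives $S_1[KAA]=\int KA^2$. We
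add eqs.~(\ref{KK}) and (\ref{VV}) and use the dictionary (\ref{dict}).
The residue at $D=4$ of these counterterms is
\[
\int d^4x\,\Big[\frac{3g^4}{2m^2(4\pi)^2}K_0^2
+\frac{8g^4}{m^5(4\pi)^2}K_0J^2
+\frac{g^2}{12\pi^2m^4}
J^\mu\cdot(\Box g_{\mu\nu}-\partial_\mu\partial_\nu)J^\nu\Big].
\]
All three coefficients agree with those of \cite{FQ}.

Eqs.~(\ref{low}) and (\ref{E}) give
$E_0,\dots,E_3=1,\,2,\,\frac{61}{18},\,\frac{136}{27}$. The numbers
$6E_{n-1}/n$ are then $6,\,6,\,\frac{61}9,\,\frac{68}9$. These are the
leading-logarithm coefficients of the scalar correlator tabulated in
\cite{AGVW}.

A vertex which saturates eq.~(\ref{wpc}) can be written explicitly. For
constant sources with time components only, the term of $S_n$ linear in
$K$ and quadratic in $A$ has the density
\[
-\frac{3E_{n-2}}{4n(n-1)}\;K\,(V_0^2)^{n-2}\,(V_0\times A_0)^2 .
\]
At two, three and four loops the coefficient is $-\frac38$, $-\frac14$
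and $-\frac{61}{288}$.

\section{Comparison with chiral lagrangian results}\label{s7}

Several ingredients of the proof come from the study of chiral
logarithms. Eq.~(\ref{flow}) is due to Kazakov and to B\"uchler and
Colangelo \cite{RG}. The recursion (\ref{rec}) was found by Kivel,
Polyakov and Vladimirov \cite{KPV} and written in the isospin basis in
\cite{KoPV}, where our $a_n$ is called $\omega^{I=0}_{n0}$. The relations
between partial waves, form factors and the scalar correlator appear in
\cite{BF,KPV2,AGVW}. The method has recently been extended to the
subleading logarithms of the four-point amplitude \cite{AGMMS}. The
mechanism behind eq.~(\ref{soft}) is similar to the mixing of chiral
partners by soft thermal pions \cite{DEI}.

These works allow one to compute the coefficient at any chosen order.
The Proposition adds bounds which hold at all orders at once. Besides
positivity, it shows that the leading-logarithm series $\sum a_nx^n$ has
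a radius of convergence between $18/25$ and $6/5$. To our knowledge these
bounds, eq.~(\ref{KAA}) and the statements on an unbounded number of
current insertions are new.

\section{Conclusions}\label{s8}

With sources for both chiral currents, the weak power-counting bound is
attained at every loop order, by a pole of the highest possible order.
With the left flat connection alone, the largest value of $N_J+2N_K$
among the divergent $n$-loop ancestors lies between $n+2$ and $2n+2$. In
both formulations no finite list of ancestors suffices for all orders,
whatever finite subtractions are made. Pion scattering also needs a new
on-shell counterterm at each order, so the non-renormalizability of the
model is not an artifact of the off-shell formulation.

Three questions remain open. We have not treated the types with
$N_K\ge2$ other than $(0,2)$. For $N_K=0$ we have proved the divergence
at infinitely many orders, but not at all of them. Finally, we have not
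decided whether equality in eq.~(\ref{wpc}) is reached at every order
when $R_\mu=0$.

\appendix
\section{The induction step}\label{appA}

Eq.~(\ref{w}) gives the following upper bounds:
\[
\begin{array}{c|cccccc}
r&2&5/2&3&7/2&4&9/2\\\hline
w_r&.6832&.6034&.5478&.5067&.4748&.4490
\end{array}
\]
\[
\begin{array}{c|ccccc}
r&5&6&7&8&9\\\hline
w_r&.4273&.3925&.3653&.3431&.3245
\end{array}
\]

From (\ref{hyp}), (\ref{rho}) and (\ref{mu}) we obtain an upper bound
$\bar\rho$ on $\rho$, admissible values of $\mu_I$, and upper bounds on
$\nu_I$:
\[
\begin{array}{c|c|ccc|ccc}
n&\bar\rho&\mu_0&\mu_1&\mu_2&\nu_0&\nu_1&\nu_2\\\hline
4&.175&.05&.09&.01&.1234&.0700&.0634\\
5&.16&0&.075&.01&.0917&.0459&.0392\\
6,7&.16&.09&.09&.02&.1534&.0917&.0784\\
\ge8&.16&.16&.09&.05&.2267&.1400&.1067
\end{array}
\]
For $n\le7$ we have used that one of $k$ and $n-k$ is at most $3$. For
$n=5$ we have also used $\eta^1_4\le0.25$, which is obtained at the step
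$n=4$ below.

Eq.~(\ref{i1}) gives a lower bound $a_n/\alpha_n\ge\Delta(\rho)$.
Dividing the upper bounds in eqs.~(\ref{i2}) and (\ref{i3}) by
$\Delta(\rho)$ gives the last four columns:
\[
\begin{array}{c|c|cccc}
n&\Delta(\rho)&b_n/a_n&\eta^0_n&\eta^1_n&\eta^2_n\\\hline
4&1.051+.666\rho&.32&.35&.25&.20\\
5&.836+.555\rho&.31&.24&.30&.21\\
6&1.018+.476\rho&.28&.33&.23&.18\\
7&.848+.416\rho&.30&.29&.30&.21\\
\mbox{even}\ge8&.975&.30&.40&.24&.21\\
\mbox{odd}\ge9&.850+.333\rho&.29&.34&.30&.22
\end{array}
\]
Each numerator is convex in $\rho$ and $\Delta$ is affine, so each entry
needs to be checked only at $\rho=0$ and $\rho=\bar\rho$.

In the last two rows the numerators decrease with $n$, and they are
evaluated at $n=8$ and $n=9$. For odd $n$ the lower bound from
eq.~(\ref{i1}) increases with $n$, because $5\rho<1$. For even $n\ge8$ it
is at least $1-(4\nu_0-\frac23)/(n+2)\ge.975$. For example, the entries
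$\eta^0_n$ for even $n\ge8$ and $\eta^1_n$ for odd $n\ge9$ read, at
$\rho=.16$,
\begin{align*}
.16/\sqrt5+.6\times.3431+.2267\times.4748&<.386<.40\times.975,\\
.09/\sqrt3+.4667\times.3245+.14\times.4490&<.267<.30\times.903 .
\end{align*}

All the entries lie within the last row of (\ref{hyp}), and
$\Delta>5/6$ in every case. The upper bound on $a_n/\alpha_n$ from
eq.~(\ref{i1}) is largest at $n=4$, where it is below $1.34<25/18$.
Finally $2\gamma_2>0.6>4\nu_2$, so eq.~(\ref{i2}) gives $b_n>0$.

\end{document}
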